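\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bad}{\mathbf{Bad}}
\newcommand{\vwa}{\mathbf{VWA}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\proofend}{\hspace*{\fill}$\boxtimes$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{On the weights for which a point is badly approximable:\\ an exact form of Schmidt's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

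\begin{abstract}
For $d\ge2$ and a weight $w$, let $\bad(w)$ be the set of $w$-badly approximable points in $\RR^d$. Schmidt's conjecture, now a theorem, says that different sets $\bad(w)$ meet. We prove that for any countable set $\cW$ of weights, the points that lie in $\bad(w)$ for every $w\in\cW$ \emph{and for no other weight} form a set of full dimension. The weights for which the point is very well approximable can be prescribed at the same time: they can be any open set disjoint from $\cW$.
\end{abstract}

\section{Introduction}

Fix an integer $d\ge 2$ and write $\|\cdot\|$ for the distance to the nearest integer. A \emph{weight} is an element of the simplex
$$
\cS:=\{w\in\RR^d:\ w_j\ge0,\ w_1+\dots+w_d=1\}.
$$
A point $x\in\RR^d$ is \emph{$w$-badly approximable} if there is a constant $c>0$ with
$$
\max_{j:\,w_j>0}\|qx_j\|^{1/w_j}\ >\ c\,q^{-1}\qquad\forall\ q\in\NN .
$$
It is \emph{$w$-very well approximable} if, for some $c>0$, the left hand side is less than $q^{-1-c}$ for infinitely many $q$. We denote the two sets of points by $\bad(w)$ and $\vwa(w)$.

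Schmidt \cite{Sch} asked whether $\bad(\frac13,\frac23)$ and $\bad(\frac23,\frac13)$ intersect. His motivation was Littlewood's conjecture, which asserts that $\liminf q\|qx_1\|\cdots\|qx_d\|=0$ for every $x$. A counterexample to it would belong to $\bad(w)$ for all $w$. Badziahin, Pollington and Velani \cite{BPV} answered Schmidt's question by showing that in the plane every finite intersection of sets $\bad(w)$ has full Hausdorff dimension. An \cite{An} obtained the same for all countable intersections. In higher dimensions the problem was solved by Beresnevich \cite{Ber} under a mild condition on the weights, which Yang \cite{Yang} removed. Beresnevich, Nesharim and Yang \cite{BNY1} then proved that $\bad(w)$ is hyperplane absolute winning. This has very recently been extended to matrices by Wu \cite{Wu} and to analytic manifolds by Datta and Shao \cite{DS}.

For a point $x\in\RR^d$, consider the set of weights
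$$
\cW(x):=\{w\in\cS:\ x\in\bad(w)\}.
$$
The results above show that $\cW(x)$ can \emph{contain} any countable set. They leave open whether being badly approximable for certain weights forces a point to be badly approximable for some further weight, possibly depending on the point. We show that it never does.

\begin{theorem}\label{exact}
Let $\cW\subset\cS$ be finite or countable. Then
$$
\dim\{x\in\RR^d:\ \cW(x)=\cW\}\ =\ d .
$$
\end{theorem}

For example, there are pairs that are badly approximable for Schmidt's two weights and no others. There are also points that lie in $\bad(w)$ if and only if $w$ is rational. To the best of our knowledge the theorem is new even for $d=2$ and a single weight. It does not follow from the winning theorems. The set in question misses the winning set $\bad(w)$ for each $w\notin\cW$, and there are uncountably many such $w$ to be dealt with.

\subsection{The main theorem}

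Alongside $\cW(x)$ we consider the larger set
$$
\cZ(x):=\{w\in\cS:\ x\notin\vwa(w)\},
$$
which is always closed (Lemma~\ref{dani} below).

\begin{theorem}\label{main}
Let $\cW\subset\cZ\subset\cS$, where $\cW$ is finite or countable and $\cZ$ is closed. Then
$$
\dim\{x\in\RR^d:\ \cW(x)=\cW\ \text{ and }\ \cZ(x)=\cZ\}\ =\ d .
$$
\end{theorem}

Either set may be empty, and weights with zero coordinates are allowed. Theorem~\ref{exact} follows on taking $\cZ=\cS$. Taking $\cW=\emptyset$ gives a complete description of the sets $\cZ(x)$.

\begin{corollary}
A subset of $\cS$ equals $\{w: x\in\vwa(w)\}$ for some $x\in\RR^d$ if and only if it is open in $\cS$. Every open subset arises from a set of $x$ of full dimension.
\end{corollary}

A point of $\vwa(w)$ satisfies Littlewood's conjecture with a power to spare. So the choice $\cZ=\overline\cW$ has the following consequence.

\begin{corollary}
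Let $\cW$ be countable and not dense in $\cS$. Then $\bigcap_{w\in\cW}\bad(w)$ contains a set of full dimension of points $x$ for which $\liminf q^{1+c}\|qx_1\|\cdots\|qx_d\|=0$ for some $c>0$.
\end{corollary}

\noindent\emph{Remark.} We do not settle Littlewood's conjecture, and we do not decide whether $\cW(x)$ can be uncountable. In particular, the countability of $\cW$ in Theorem~\ref{main} is not shown to be necessary.

\medskip

The proof draws on several earlier ideas. Counting deleted sets inside ancestors of varying depth is the scheme of \cite{BPV}. Quantitative non-divergence was brought to Schmidt's problem in \cite{Ber}. Verifying its hypothesis by also controlling diagonal elements off the given ray is an idea from \cite{Yang,BNY2}. Boxes adapted to a weight are used in \cite{PV,KW}, and boxes of changing shape in \cite{KN}. Producing good approximations by following rational hyperplanes goes back to Khintchine; see \cite{KMWW,DT} for versions with many weights. Our contribution is a way of following such a hyperplane for one weight without disturbing the others, together with an estimate (Proposition~\ref{key}) that is uniform over all weights and all box shapes.

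\subsection{The lattice form}

For $\mu\in\RR^d$ let $|\mu|:=\sum|\mu_j|$. For $\mu\in\RR_{\ge0}^d$ put $\supp\mu:=\{j:\mu_j>0\}$ and
$$
\Delta_\mu(x):=\min_{q\in\NN}\ \max\Big\{2^{-|\mu|}q,\ \max_{j\in\supp\mu}2^{\mu_j}\|qx_j\|\Big\},
\qquad p_j(\mu):=\mu_j+|\mu| .
$$
The number $p_j(\mu)$ is the precision to which $\Delta_\mu$ depends on $x_j$. Indeed, by the triangle inequality,
\begin{equation}\label{stable}
|y_j-x_j|\le2^{-p_j(\mu)}\quad\forall\,j\in\supp\mu\qquad\Longrightarrow\qquad\Delta_\mu(y)\le2\Delta_\mu(x).
\end{equation}

Let $J=\supp\mu$. On the space with basis $e_j$, $j\in\{0\}\cup J$, let $U(x)$ be the linear map that sends $e_0$ to $e_0+\sum_{j\in J}x_je_j$ and fixes the other basis vectors. Put
$$
g_\mu(x):=\mathrm{diag}\big(2^{-|\mu|},(2^{\mu_j})_{j\in J}\big)\,U(x),\qquad\Lambda_\mu(x):=g_\mu(x)\,\ZZ^{\{0\}\cup J}.
$$
This lattice is unimodular. The quantity $\Delta_\mu(x)$ is the least supremum norm of a lattice vector with non-zero $e_0$-coordinate. All other non-zero lattice vectors have norm at least one. The first two parts of the next lemma are a form of Dani's correspondence \cite{Dani}.

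\begin{lemma}\label{dani}
Let $x\in\RR^d$ and $w\in\cS$.
\begin{itemize}
\item[(i)] $x\in\bad(w)$ if and only if $\inf_{\tau>0}\Delta_{\tau w}(x)>0$.
\item[(ii)] $x\in\vwa(w)$ if and only if, for some $c>0$, we have $\Delta_{\tau w}(x)\le2^{-c\tau}$ for arbitrarily large $\tau$.
\item[(iii)] The set $\cZ(x)$ is closed.
\end{itemize}
\end{lemma}

\noindent\emph{Proof.} Write $E(q):=q\max_{w_j>0}\|qx_j\|^{1/w_j}$, and let $w_{\min}$ be the least positive coordinate of $w$. If $\Delta_{\tau w}(x)<1$ is attained at $q$, then $q\le 2^\tau$ and $E(q)\le\Delta_{\tau w}(x)$. Conversely, if $E(q)\le\theta^2<1$ and $2^\tau=q/\theta$, then $\Delta_{\tau w}(x)\le\theta^{w_{\min}}$. Parts (i) and (ii) follow. (If the same $q$ occurs for unboundedly many $\tau$ in (ii), then $E$ vanishes at all its multiples.)

For (iii), suppose that $\Delta_{\tau w}(x)\le2^{-c\tau}$, attained at $q$, and put $N:=[2^{c\tau/2d}]$. Dirichlet's theorem gives $1\le s\le N^d$ with $\|sqx_j\|\le1/N$ for all $j\notin\supp w$. The integer $sq$ shows that $\Delta_{\tau w'}(x)\le2\cdot2^{-c\tau/4d}$ for every weight $w'$ with $\max_j|w_j'-w_j|<c/4d$. By (ii), the complement of $\cZ(x)$ is open. \proofend

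\noindent\emph{Notation.} \textbf{Constants implied by $\ll$ and $O(\cdot)$ depend on $d$ only.} We write $|\cdot|_\infty$ for the supremum norm and $|X|$ for the Lebesgue measure of a set $X$. A \emph{box} is a product of $d$ compact intervals. Distances between weights are measured in $|\cdot|_\infty$ and denoted by $\dist$, with $\dist(w,\emptyset):=1$. For $\mathcal X\subset\cS$ and $\mu\in\RR^d$ we put
$$
\rho(\mu,\mathcal X):=\inf\{|\mu-\tau w|:\ \tau\ge0,\ w\in\mathcal X\},\qquad\rho(\mu,\emptyset):=|\mu| .
$$

\section{The overall strategy}\label{strategy}

Fix $\cW$ and $\cZ$, and let $\epsilon>0$ be sufficiently small in terms of $d$. We first build a compact set $\KK$, all of whose points have the good approximations required for weights outside $\cW$ and outside $\cZ$. Most of the time the construction simply subdivides boxes. Occasionally it adapts their shape to a target weight $v$ and then keeps, for a while, only a neighbourhood of a hyperplane. We call this a \emph{pinch}.

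We then delete from $\KK$ the points with unwanted approximations. The reason that pinches do no harm is as follows. When the boxes are adapted to $v$, any other weight $w$ has a coordinate which is already known much more precisely than $w$ requires. The hyperplane is a graph over the remaining coordinates, so $w$ does not notice the constraint.

\subsection{The targets}

Write $\cW$ as an increasing union of sets $\cW_t$ with $\#\cW_t\le t$ for $t\in\NN$. Choose $1\ge r_1\ge r_2\ge\dots$ tending to zero, so that distinct points of $\cW_{t+1}$ are more than $2r_t$ apart. Consider the compact sets
$$
\cF_t:=\{w\in\cS:\ \dist(w,\cW_t)\ge r_t\ \text{ and }\ w_j\in\{0\}\cup[r_t,1]\ \ \forall j\}.
$$
Then
\begin{equation}\label{often}
\text{every $w\notin\cW$ lies in $\cF_t$ for infinitely many $t$.}
\end{equation}
Otherwise, for all large $t$ there would be a point of $\cW_t$ within $r_t$ of $w$. By the choice of $r_t$, the points obtained for $t$ and $t+1$ coincide. Hence they equal $w$, which is impossible.

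For $v\in\cF_t$ put
$$
\eta_t(v):=\min\big\{\dist(v,\cW_t),\ \max\{\dist(v,\cZ),1/t\}\big\}\in(0,1],\qquad
\beta_t(v):=\tfrac1{10}\,\epsilon\,\eta_t(v)\,v_{\min}.
$$
We say that $(t,v)$ \emph{covers} a weight $w$ if $\supp w=\supp v$ and $|w-v|_\infty<\beta_t(v)/2$. The support is locally constant on $\cF_t$, so finitely many pairs $(t,v)$ with $v\in\cF_t$ cover all of $\cF_t$. Choose such pairs for each $t$ and list them as $(t_h,v^h)$, $h\in\NN$, with $t_h$ non-decreasing. Write $\eta_h:=\eta_{t_h}(v^h)$ and $\beta_h:=\beta_{t_h}(v^h)$.

\subsection{The basic construction}\label{basic}

We define a tree of compact sets called \emph{cells}. The only cell of level $0$ is $[0,1]^d$, and the children of a cell are subsets of it. Cells of the same level have disjoint interiors, the same volume and the same number of children. Each cell $D$ of level $n$ lies in a box $\Omega(D)$ with sides $2^{-\ell_1(n)},\dots,2^{-\ell_d(n)}$. Here the $\ell_j(n)$ are integers with $\ell_j(0)=0$ and
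\begin{equation}\label{incr}
1\le\ell_j(n+1)-\ell_j(n)\le\kappa+1,\qquad\text{where }\ \kappa:=\lceil\log_2(8d)\rceil .
\end{equation}

Take a rapidly increasing sequence $T_h$ of multiples of $4$, and put
$$
a_h:=\tfrac34T_h,\qquad m_h:=\lceil\epsilon\eta_hT_h\rceil,\qquad b_h:=a_h+m_h,\qquad b_0:=0 .
$$
The $h$th pinch leads from level $a_h$ to level $b_h$.

\medskip
\noindent\emph{Stage 1: Free subdivision.} At levels $b_{h-1}\le n\le a_h$ the cells are boxes, and $\Omega(D)=D$. To pass from one of these levels to the next we cut each side into $2$, $4$ or $8$ equal parts and keep all the resulting boxes. We choose the numbers of parts so that
\begin{equation}\label{shape}
\ell_j(a_h)=\lceil(1+v^h_j)T_h\rceil\qquad(1\le j\le d).
\end{equation}
This can be done once $T_h$ is large, because $(1+v_j^h)T_h$ lies between $\frac43a_h$ and $\frac83a_h$. We also take $T_h$ so large that
\begin{equation}\label{large}
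a_h\ge2b_{h-1},\qquad\beta_hT_h\ge h,\qquad m_h\le2\epsilon\eta_hT_h,\qquad\sum_{h'\le h}(m_{h'}+\kappa d)\le2m_h .
\end{equation}

\medskip
\noindent\emph{Stage 2: Choosing a hyperplane.} Drop the index $h$ and put $J:=\supp v$ and $\gamma:=\beta T$. Let $B$ be a cell of level $a$, with centre $y$. We identify $B$ with $[-\frac12,\frac12]^d$ by writing $x_j=y_j+2^{-\ell_j(a)}z_j$. We now choose a hyperplane
\begin{equation}\label{hyper}
\sum_{j\in J}c_jz_j=c_0\qquad\text{with}\quad|c_0|\le\tfrac18,\quad|c_j-1|\le\tfrac18\ \ (j\in J).
\end{equation}

If $\Delta_{Tv}(y)\le2^{-\gamma}$, we say that $B$ is of \emph{Type 1} and take $c_0=0$ and $c_j=1$.

Otherwise $B$ is of \emph{Type 2}. Then every non-zero vector of $\Lambda_{Tv}(y)$ has norm greater than $2^{-\gamma}$. By Mahler's transference theorem \cite[Chapter VIII]{Cas}, the first minimum of a lattice times the last minimum of its dual is $\ll1$. So there is $R\ll2^\gamma$ such that every point is within $R/8$, in the supremum norm, of the dual lattice. The vectors of the dual lattice are
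\begin{equation}\label{dual}
\xi=\big(2^TL(y),\ (2^{-v_jT}A_j)_{j\in J}\big),\qquad L(x):=A_0-\sum_{j\in J}A_jx_j,\qquad A_0,A_j\in\ZZ .
\end{equation}
Put $\theta_j:=2^{(1+v_j)T-\ell_j(a)}\in(\frac12,1]$, and choose $\xi$ within $R/8$ of $(0,(R/\theta_j)_{j\in J})$. Then $c_0:=\xi_0/R$ and $c_j:=\theta_j\xi_j/R$ satisfy \eqref{hyper}. Moreover,
\begin{equation}\label{form}
2^TL(x)=R\Big(c_0-\sum_{j\in J}c_jz_j\Big),\qquad0<2^{-v_jT}A_j\le3R\quad(j\in J).
\end{equation}

\medskip
\noindent\emph{Stage 3: Pinching.} Fix $j_0\in J$ and write the hyperplane as $z_{j_0}=f(z')$, where $z'$ consists of the other $d-1$ coordinates. We have $|f(0)|\le\frac17$. The absolute value of $\partial f/\partial z_j$ lies in $[\frac12,2]$ for $j\in J\setminus\{j_0\}$ and is zero for $j\notin J$.

Let $Q\subset\RR^{d-1}$ be the cube of side $2^{-\kappa}$ centred at the origin. Divide it into cubes $Q'$ of side $\sigma:=2^{-\kappa-m}$. If $Q'$ has centre $\zeta$, place over it the cube
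$$
\{z:\ z'\in Q',\ \ f(\zeta)\le z_{j_0}\le f(\zeta)+\sigma\}.
$$
These $2^{(d-1)m}$ \emph{small cubes} lie in $B$ and are its descendants of level $b$. Accordingly $\ell_j(b):=\ell_j(a)+m+\kappa$. On the small cubes $|z_{j_0}-f(z')|\le d\sigma$, and hence
\begin{equation}\label{near}
\Big|c_0-\sum_{j\in J}c_jz_j\Big|\le2^{-m}.
\end{equation}

For $0<r<m$, a descendant of $B$ of level $a+r$ is the union of the small cubes over one dyadic subcube of $Q$ of side $2^{-\kappa-r}$. It fits into a cube of side $2d\cdot2^{-\kappa-r}\le2^{-r}$, and we put $\ell_j(a+r):=\ell_j(a)+r$. This completes the construction. Let $\KK$ be the set of points that lie in a cell of every level.

\medskip
We record two properties of the tree. For $n'<n$, say that the $h$th pinch \emph{meets} $(n',n]$ if $a_h<n$ and $b_h>n'$. Given a cell $D$ of level $n'$, let $D^{(n)}$ be the union of its descendants of level $n$.

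\begin{lemma}\label{tree}
If no pinch meets $(n',n]$ then $D^{(n)}=\Omega(D)$. Otherwise, let the $h$th pinch be the last one that does.
\begin{itemize}
\item[(i)] We have $|D^{(n)}|\ge2^{-2m_h}|\Omega(D)|$.
\item[(ii)] Suppose that no other pinch meets $(n',n]$, and let $j\in\supp v^h$. Let $X\subset\Omega(D)$ be a Borel set which is a union of segments crossing $\Omega(D)$ in the direction $e_j$. Then
$$
\frac{|X\cap D^{(n)}|}{|D^{(n)}|}\ \ll\ \frac{|X|}{|\Omega(D)|}.
$$
\end{itemize}
\end{lemma}

\noindent\emph{Proof.} Free subdivision loses no volume. For $0\le r<m$, the small cubes in a cell $D'$ of level $a+r$ fill a proportion $2^{-(m-r)-\kappa d}$ of $\Omega(D')$. Together with \eqref{large}, this gives the first assertion and (i).

For (ii), note that almost every line parallel to $e_j$ meets at most three of the small cubes in a given $B$. This is clear for $j=j_0$. For other $j\in J$, the values $f(\zeta)$ for the cubes concerned are at least $\sigma/2$ apart and lie in an interval of length $\sigma$.

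Now take normalised Lebesgue measure on the small cubes in $D'$ and project it along $e_j$. In the coordinates $z$, the result has density at most $3\cdot2^{(\kappa+r)(d-1)}$. This is $3\cdot2^{\kappa(d-1)}$ times the density of the projection of normalised Lebesgue measure on $\Omega(D')$, which proves (ii) if $n'\ge a$. If $n'<a$, we average over the cells of level $a$ that tile $D$. \proofend

The purpose of the pinches is the following statement, proved in \S\ref{secwin}.

\begin{theorem}\label{windows}
Every $x\in\KK$ satisfies $\cW(x)\subset\cW$ and $\cZ(x)\subset\cZ$.
\end{theorem}

\subsection{The points to be deleted}

Let $\alpha=\alpha(d)\in(0,1]$ be the constant in Lemma~\ref{KM} below, and let $M$ be large in terms of $d$ and $\epsilon$. Choose numbers $M_t\ge M+t$ such that
\begin{equation}\label{Mt}
M_t\ge8m_h/\alpha\qquad\text{whenever }t_h<t .
\end{equation}
For each $t$ this involves only finitely many $h$. Put $\lambda:=(20d^2(16d)^d)^{-1}$. For $\mu\in\ZZ_{\ge0}^d$ define
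\begin{align*}
\phi(\mu)&:=\min_{t\in\NN}\Big(M_t+\lambda\min\big\{\rho(\mu,\cW_t),\ \rho(\mu,\cZ)+|\mu|/t\big\}\Big),\\
\psi(\mu)&:=(16d)^{\#\supp\mu}\,\phi(\mu).
\end{align*}
Note that $\psi\ge\phi\ge M$ and
\begin{equation}\label{lip}
|\phi(\mu)-\phi(\mu')|\le2\lambda|\mu-\mu'| .
\end{equation}

We say that $x$ \emph{passes} $\mu$ if $\Delta_\mu(x)\ge2^{-\psi(\mu)}$, and \emph{fails} $\mu$ otherwise. Every point passes $0$. For $\mu\ne0$, let $n(\mu)$ be the least $n$ such that $\ell_j(n)\ge p_j(\mu)$ for all $j\in\supp\mu$. Thus $n(\mu)\ge1$, and with $n=n(\mu)$,
\begin{equation}\label{active}
\ell_i(n-1)<p_i(\mu)\le\ell_i(n)\qquad\text{for some }i\in\supp\mu .
\end{equation}
Each value of $n(\mu)$ is taken finitely often. Order the non-zero $\mu\in\ZZ_{\ge0}^d$ by $n(\mu)$, then by $|\mu|$, breaking any remaining ties arbitrarily. Finally, put
$$
l(\mu):=\lceil4d\,\psi(\mu)\rceil,\qquad k(\mu):=(2d+3)\,l(\mu),\qquad n'(\mu):=\max\{n(\mu)-k(\mu),0\}.
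$$
Then $l(\mu)\le5d\psi(\mu)$ and $k(\mu)\le20d^2\psi(\mu)$. The following counting statement is proved in \S\ref{seccount}.

\begin{theorem}\label{count}
Let $\mu\ne0$. Let $D$ be a cell of level $n'(\mu)$ containing a point that passes every predecessor of $\mu$. Then, among the descendants of $D$ of level $n(\mu)$, the proportion that contain a point failing $\mu$ is $\ll2^{-\alpha\psi(\mu)/4}$.
\end{theorem}

\section{Proof of Theorem \ref{main}: Modulo Theorems \ref{windows} and \ref{count}}

Let $\KK^*$ be the set of points of $\KK$ that pass every $\mu\in\ZZ^d_{\ge0}$.

\subsection{Points of $\KK^*$ have the right weights}

Let $x\in\KK^*$, $w\in\cS$ and $\tau>0$. Round the coordinates of $\tau w$ upwards to obtain $\mu\in\ZZ_{\ge0}^d$. Then $\supp\mu=\supp w$ and $|\mu-\tau w|\le d$, and
$$
\Delta_{\tau w}(x)\ge\tfrac12\Delta_\mu(x)\ge2^{-1-\psi(\mu)}.
$$
If $w\in\cW_t$ then $\phi(\mu)\le M_t+d$, so $x\in\bad(w)$ by Lemma~\ref{dani}. If $w\in\cZ$ then $\phi(\mu)\le M_t+d+(\tau+d)/t$ for every $t$. Hence $\psi(\mu)=o(\tau)$ and $x\notin\vwa(w)$. Combining this with Theorem~\ref{windows}, we get $\cW(x)=\cW$ and $\cZ(x)=\cZ$. As $\epsilon$ is arbitrarily small, it remains to show that
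\begin{equation}\label{goal}
\dim\KK^*\ge d-8\epsilon .
\end{equation}

\subsection{The dimension of $\KK^*$}

We first claim that, uniformly in $n$,
\begin{equation}\label{sum}
\sum_{\mu:\ n(\mu)=n}2^{-\alpha\psi(\mu)/8}\ \ll\ \sum_{t\ge1}t^d\,2^{-\alpha M_t/8}\ \ll\ 2^{-\alpha M/8}.
\end{equation}
Fix a weight $w$ and $s\ge1$. Suppose that $n(\mu)=n$ and $|\mu-\tau w|\le s$. By \eqref{active} and \eqref{incr}, we have $(1+w_i)\tau=\ell_i(n)+O(s)$ for some $i$. So there are $O(s^d)$ such $\mu$. It follows that the sum of $2^{-\alpha\lambda\rho(\mu,\cW_t)/8}$ over $n(\mu)=n$ is $O(t)$. Also, the sum of $2^{-\alpha\lambda|\mu|/8t}$ over all $\mu$ is $O(t^d)$. In view of the definition of $\phi$, this proves \eqref{sum}.

Suppose that \eqref{goal} is false, or that $\KK^*$ is empty. Then $\KK^*$ can be covered by a countable family of cubes, with sides $s\le\frac12$, for which $\sum s^{d-8\epsilon}$ is as small as we please. Assign the level $\lceil\log_2(1/s)\rceil$ to a cube of side $s$.

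We prune the tree level by level. At level $n\ge1$ we start from the children of the survivors of level $n-1$. For each $\mu$ with $n(\mu)=n$, in order, we delete the remaining cells that contain a point failing $\mu$. We then delete those that meet a covering cube of level $n$. Let $P_n$ be the proportion of all cells of level $n$ that survive, so that $P_0=1$. We prove by induction that
\begin{equation}\label{ind}
P_n\ge(1-\epsilon)P_{n-1}.
\end{equation}

Consider a cell deleted on account of $\mu$. All its points pass the predecessors of $\mu$. So its ancestor of level $n'(\mu)$ is a survivor to which Theorem~\ref{count} applies. By the induction hypothesis, and since $\epsilon$ is small,
$$
P_{n'(\mu)}\le2^{2\epsilon k(\mu)}P_{n-1}\le2^{\alpha\psi(\mu)/8}P_{n-1}.
$$
Hence the proportion of all cells of level $n$ deleted on account of $\mu$ is $\ll2^{-\alpha\psi(\mu)/8}P_{n-1}$. By \eqref{sum}, the total over $\mu$ is at most $\frac\epsilon2P_{n-1}$ when $M$ is large.

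Next consider the covering cubes. By \eqref{large} we have $m_h\le3\epsilon a_h$. So by Lemma~\ref{tree}, the cells of level $n$ have total volume at least $2^{-6\epsilon n}$. Since $\ell_j(n)\ge n$, those that meet a cube of side $s$ and level $n$ lie in a cube of side $3s$. The induction hypothesis gives $P_{n-1}\ge2^{-2\epsilon n}$, so their proportion is at most
$$
(3s)^d\,2^{6\epsilon n}\ \ll\ s^{d-8\epsilon}P_{n-1}.
$$
For a suitable cover, the total over all cubes is at most $\frac\epsilon2P_{n-1}$. This establishes \eqref{ind}.

Thus there are survivors at every level. By compactness, some point lies in a survivor of every level. That point belongs to $\KK^*$ and to none of the covering cubes, a contradiction. \proofend

\section{Proof of Theorem \ref{windows}}\label{secwin}

Let $x\in\KK$, let $h$ be large, and let $w$ be covered by $(t_h,v^h)$. We use the notation of Stage~2, with $B$ the ancestor of a small cube containing $x$. We claim that
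\begin{equation}\label{dip}
\Delta_{\tau w}(x)\ll2^{-\gamma/d}\qquad\text{for some }\tau\in[T,2T].
\end{equation}
Recall that $\supp w=J$ and $|w-v|_\infty T\le\gamma/2$.

\medskip
\noindent$\bullet$ Suppose that $B$ is of Type 1. By \eqref{stable} and \eqref{shape}, $\Delta_{Tv}(x)\le2^{1-\gamma}$. Hence $\Delta_{Tw}(x)\le2^{1-\gamma/2}$.

\medskip
\noindent$\bullet$ Suppose that $B$ is of Type 2, and put $\tau:=T+m/2$. We have $mv_{\min}\ge10\gamma$, and $w_j\ge v_{\min}/2$ for $j\in J$. So \eqref{form} and \eqref{near} give
$$
2^\tau|L(x)|\le R\,2^{-m/2}\ll2^{-\gamma},\qquad
0<2^{-w_j\tau}A_j\le3R\,2^{\gamma/2-5\gamma/2}\ll2^{-\gamma}.
$$
As in \eqref{dual}, these numbers are, up to sign, the coordinates of a non-zero vector in the dual of $\Lambda_{\tau w}(x)$. The sublattice orthogonal to it has rank $\#J\le d$ and covolume $\ll2^{-\gamma}$. By Minkowski's theorem it contains a non-zero vector of norm $\ll2^{-\gamma/d}$. Since $\gamma\ge h$ is large, this norm is less than one, and \eqref{dip} follows.

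\medskip
Now let $w\notin\cW$. By \eqref{often}, $w$ is covered for infinitely many $h$. Since $\gamma\ge h$, \eqref{dip} and Lemma~\ref{dani} show that $x\notin\bad(w)$.

Suppose further that $w\notin\cZ$. Since $\cW\subset\cZ$, we have $\eta\ge\dist(v,\cZ)$. Also $|w-v|_\infty\le\frac12\min\{\eta,v_{\min}\}$. Therefore
$$
\eta\ge\tfrac23\dist(w,\cZ)>0\qquad\text{and}\qquad v_{\min}\ge\tfrac23w_{\min}.
$$
So $\gamma/T=\beta$ is bounded below by a positive constant along those $h$ for which $w$ is covered. By \eqref{dip} and Lemma~\ref{dani}, $x\in\vwa(w)$. \proofend

\section{Preliminaries for Theorem \ref{count}}

\subsection{Multivectors}

Let $J=\supp\mu$. An \emph{integer blade} is a non-zero exterior product of one or more vectors of $\ZZ^{\{0\}\cup J}$. The coordinates of a multivector $\omega$ are written $\omega_S$, where $S\subset\{0\}\cup J$, and $|\omega|_\infty:=\max_S|\omega_S|$. Put $\mu_0:=-|\mu|$ and $\mu(S):=\sum_{j\in S}\mu_j$, so that
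$$
(g_\mu(x)\vu)_S=2^{\mu(S)}(U(x)\vu)_S .
$$
Let $E$ be the linear operator that replaces $e_0$ by $e_i$ in a basis multivector containing $e_0$, and kills the other basis multivectors. For $i\in J$ and $\omega=g_\mu(x)\vu$ we have
\begin{equation}\label{shear}
g_\mu(x+se_i)\vu=\omega+s\,2^{p_i(\mu)}E\omega,\qquad|E\omega|_\infty=\max_{0\in S,\ i\notin S}|\omega_S| .
\end{equation}

We use the non-divergence theorem of Kleinbock and Margulis \cite[Theorem 5.2]{KM} in the following form.

\begin{lemma}\label{KM}
There is $\alpha=\alpha(d)\in(0,1]$ with the following property. Let $\Omega$ be a box and $0<\varrho\le1$. Suppose that $\sup_{x\in\Omega}|g_\mu(x)\vu|_\infty\ge\varrho$ for every integer blade $\vu$. Then for all $\delta>0$,
$$
|\{x\in\Omega:\ \Delta_\mu(x)<\delta\}|\ \ll\ (\delta/\varrho)^\alpha\,|\Omega| .
$$
\end{lemma}

To obtain this from \cite{KM}, map $\Omega$ affinely onto the unit cube and apply the theorem on the circumscribed ball. The coordinates of $g_\mu(x)\vu$ are affine functions of $x$. Hence the maximum of their absolute values is $(C,\alpha)$-good on $\RR^d$, with constants depending only on $d$.

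The next lemma allows us to discard coordinates.

\begin{lemma}\label{proj}
Let $Y\subset J$. Let $\vu$ be an integer blade whose subspace $V$ is not contained in $\RR^Y:=\mathrm{span}\{e_j:j\in Y\}$. Then there are $Y_0\subset Y$ and an integer blade $\bar\vu$ on the index set $\{0\}\cup(J\setminus Y)$ such that, for every $\mu'$ with support $J\setminus Y$ and every coordinate $S$,
$$
|(g_{\mu'}(x)\bar\vu)_S|\ \le\ 2^{\mu'(S)-\mu(S)-\mu(Y_0)}\,|(g_\mu(x)\vu)_{S\cup Y_0}| .
$$
\end{lemma}

\noindent\emph{Proof.} Extend a basis of the integer points of $V\cap\RR^Y$ to a basis of the integer points of $V$. This writes $\vu$ as a non-zero integer multiple of $\vu_1\wedge\vu_2$, where $\vu_1$ is the product of the first basis (and $\vu_1=1$ if it is empty). Let $\bar\vu$ be the image of $\vu_2$ on forgetting the coordinates in $Y$. It is non-zero. Choose $Y_0\subset Y$ with $|(\vu_1)_{Y_0}|\ge1$. Since $U(x)$ fixes $\RR^Y$ pointwise,
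$$
\big(U(x)(\vu_1\wedge\vu_2)\big)_{S\cup Y_0}=\pm(\vu_1)_{Y_0}\,(U(x)\bar\vu)_S .
$$
The lemma follows on inserting the diagonal factors. \proofend

\subsection{The key proposition}

\begin{proposition}\label{key}
Under the hypotheses of Theorem~\ref{count}, every integer blade $\vu$ satisfies
$$
\sup_{y\in\Omega(D)}|g_\mu(y)\vu|_\infty\ \ge\ 2^{-\psi(\mu)/2}.
$$
\end{proposition}

\noindent\emph{Proof.} Write $\psi,l,k,n,n'$ for the values of these functions at $\mu$. Put $J:=\supp\mu$ and $r:=\#J$. Suppose that $\vu$ violates the inequality. If $\vu$ had degree $r+1$, or if its subspace lay in $\RR^J$, then $|g_\mu(y)\vu|_\infty\ge1$ for all $y$. So $\vu$ has degree at most $r$, and $\vu_S\ne0$ for some $S$ containing $0$.

If $n'=0$ then $\Omega(D)=[0,1]^d$. Choose $j\in J\setminus S$. The coordinate of $U(y)\vu$ indexed by $(S\setminus\{0\})\cup\{j\}$ is affine in $y_j$ with slope $\pm\vu_S$, and its diagonal factor is at least one. So the supremum is at least $\frac12$, a contradiction. From now on $n'=n-k$.

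Let $x\in D$ pass all predecessors of $\mu$, and put $\omega:=g_\mu(x)\vu$. Thus
\begin{equation}\label{omega}
|\omega|_\infty<2^{-\psi/2}<1 .
\end{equation}

\medskip
\noindent\emph{Step 1: What the predecessors give.} Call $\mu'\in\ZZ_{\ge0}^d$ a \emph{move} if
$$
\supp\mu'\subset J,\qquad|\mu'|<|\mu|,\qquad|\mu'-\mu|\le2dl,\qquad p_j(\mu')\le p_j(\mu)\quad\forall\,j\in\supp\mu'.
$$
A move is either zero or a predecessor of $\mu$, so $x$ passes it. Hence all non-zero vectors of $\Lambda_{\mu'}(x)$ have norm at least $2^{-\psi(\mu')}$. By Minkowski's theorem, $|g_{\mu'}(x)\bar\vu|_\infty\gg2^{-d\psi(\mu')}$ for every integer blade $\bar\vu$ on the index set $\{0\}\cup\supp\mu'$.

By \eqref{lip} and the choice of $\lambda$,
$$
\phi(\mu')\le\phi(\mu)+20d^2\lambda\psi\le2\phi(\mu).
$$
So $\psi(\mu')\le2\psi$, and $\psi(\mu')\le\psi/8d$ if $\supp\mu'\ne J$. Since $\psi\ge M$ is large, we conclude that
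\begin{align}
|g_{\mu'}(x)\bar\vu|_\infty&>2^{-l}&&\text{for every move }\mu',\label{low1}\\
|g_{\mu'}(x)\bar\vu|_\infty&>2^{-\psi/2}&&\text{for every move with }\supp\mu'\ne J.\label{low2}
\end{align}

\medskip
\noindent\emph{Step 2: A dichotomy.} Take $i$ as in \eqref{active}. By \eqref{incr}, $\ell_i(n')\le p_i(\mu)-k$. So $x+se_i\in\Omega(D)$ for some $s$ with $|s|2^{p_i(\mu)}=2^{k-1}$. By \eqref{shear},
\begin{equation}\label{mixed}
|\omega_S|\le2^{2-k}\qquad\text{if }0\in S\text{ and }i\notin S.
\end{equation}
Let $S$ contain both $0$ and $i$, and let $S'$ contain neither. As $\omega$ is decomposable, it satisfies the Pl\"ucker relation
$$
\omega_S\,\omega_{S'}=\sum_{j\in S'\setminus S}\pm\,\omega_{(S\setminus\{i\})\cup\{j\}}\ \omega_{(S'\setminus\{j\})\cup\{i\}} .
$$
The first factor of each term is covered by \eqref{mixed}. Therefore
$$
|\omega_S\,\omega_{S'}|\le4d\,2^{-k}\le2^{-2(d+1)l}.
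$$
This holds for all such $S$ and $S'$. Using \eqref{mixed} once more, we see that one of the following two cases occurs.

\medskip
\noindent\textbf{Case A.} $|\omega_S|\le2^{-(d+1)l}$ whenever $0\in S$.

\smallskip
Put $\mu'_j:=\max\{\mu_j-l,0\}$. This is a move. Apply Lemma~\ref{proj} with $Y:=J\setminus\supp\mu'$. If $0\in S$, then $\mu'(S)-\mu(S)\le dl$ and $|\omega_{S\cup Y_0}|\le2^{-(d+1)l}$. If $0\notin S$, then $\mu'(S)-\mu(S)\le-l$ and $|\omega_{S\cup Y_0}|\le1$. Hence $|g_{\mu'}(x)\bar\vu|_\infty\le2^{-l}$, contrary to \eqref{low1}.

\medskip
\noindent\textbf{Case B.} $|\omega_S|\le2^{-(d+1)l}$ whenever $i\notin S$.

\smallskip
\noindent$\bullet$ Suppose that $\mu_i>dl$. Define $\mu'$, with support $J$, by $\mu'_i:=\mu_i-rl$ and $\mu_j':=\mu_j+l$ for $j\in J\setminus\{i\}$. Then $|\mu'|=|\mu|-l$, and $\mu'$ is a move. Recall that $\#S\le r$ for the coordinates of $\omega$. If $i\in S$ then $\mu'(S)-\mu(S)\le-rl+(r-1)l=-l$. If $i\notin S$ then $\mu'(S)-\mu(S)\le dl$. Hence $|g_{\mu'}(x)\vu|_\infty\le2^{-l}$, contrary to \eqref{low1}.

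\smallskip
\noindent$\bullet$ Suppose that $\mu_i\le dl$. Let $\mu'$ be the move obtained by replacing $\mu_i$ by zero, and apply Lemma~\ref{proj} with $Y:=\{i\}$. For every $S$ not containing $i$ we have $\mu'(S)-\mu(S)\le\mu_i\le dl$. If $Y_0=\emptyset$, we obtain $|g_{\mu'}(x)\bar\vu|_\infty\le2^{-l}$, contrary to \eqref{low1}. If $Y_0=\{i\}$, we obtain $|g_{\mu'}(x)\bar\vu|_\infty\le|\omega|_\infty$. By \eqref{omega}, this contradicts \eqref{low2}. \proofend

\section{Proof of Theorem \ref{count}}\label{seccount}

Again write $\psi,k,n,n'$ for the values at $\mu$, and put $\Omega:=\Omega(D)$ and
$$
\Omega^*:=\{y\in\Omega:\ \Delta_\mu(y)<2^{1-\psi}\}.
$$
Proposition~\ref{key} and Lemma~\ref{KM} give
\begin{equation}\label{leb}
|\Omega^*|\ll2^{-\alpha\psi/2}|\Omega| .
\end{equation}
Let $F$ be the union of the descendants of $D$ of level $n$ that contain a point failing $\mu$. The proportion to be estimated is $|F|/|D^{(n)}|$. By \eqref{stable} and the definition of $n$, we have $F\subset\Omega^*$.

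\subsection{Dealing with short pinches}

Suppose that no pinch meets $(n',n]$, or that the last one to do so has $m_h\le\alpha\psi/8$. Then $|D^{(n)}|\ge2^{-\alpha\psi/4}|\Omega|$ by Lemma~\ref{tree}, and the theorem follows from \eqref{leb}.

\subsection{Dealing with long pinches}

Now suppose that the last pinch meeting $(n',n]$ is the $h$th, and that
\begin{equation}\label{long}
\psi<8m_h/\alpha .
\end{equation}
We drop the index $h$ from $T,a,m,\eta,v$. Throughout we use the bound $m\le2\epsilon\eta T$, with $\epsilon$ small compared with the implied constants.

By \eqref{long}, $k=O(m)$. So both $n$ and $n'$ equal $a+O(m)$. In particular $n'\ge a/2$, and by \eqref{large} no other pinch meets $(n',n]$. From \eqref{incr} and \eqref{shape},
\begin{equation}\label{levels}
\ell_j(n),\ \ell_j(n')\ =\ (1+v_j)T+O(m)\qquad(1\le j\le d).
\end{equation}
Since $n-1\ge a$, \eqref{active} also gives $2|\mu|\ge p_i(\mu)>\ell_i(a)\ge T$.

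\medskip
\noindent\emph{Step 1: $\mu$ is close to a ray that stays away from $v$.} We claim that there are $w\in\cS$ and $\tau\ge0$ with
\begin{equation}\label{ray}
|\mu-\tau w|=O(m)\qquad\text{and}\qquad|w-v|_\infty\ge\eta .
\end{equation}
By \eqref{Mt} and \eqref{long}, the minimum defining $\phi(\mu)$ is attained at some $t\le t_h$. As $\phi(\mu)=O(m)$, there are two possibilities.

The first is that $\rho(\mu,\cW_t)=O(m)$. Since $|\mu|\ge T/2$, the set $\cW_t$ is non-empty. So \eqref{ray} holds for some $w\in\cW_t\subset\cW_{t_h}$.

The second is that $\rho(\mu,\cZ)=O(m)$ and $|\mu|=O(t_hm)$. Again $\cZ$ is non-empty. Moreover $T\ll\epsilon\,t_h\eta T$, which forces $\eta>1/t_h$. By the definition of $\eta$ it follows that $\eta\le\dist(v,\cZ)$. So \eqref{ray} holds for some $w\in\cZ$.

\medskip
\noindent\emph{Step 2: One coordinate is already known.} The coordinates of $w-v$ sum to zero. Hence there are indices $j$ and $j'$ with
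$$
v_j-w_j\ge\eta/d\qquad\text{and}\qquad w_{j'}-v_{j'}\ge\eta/d .
$$
In particular $j\in\supp v$. We check that $\tau\le T$. If $\mu_{j'}=0$, then $w_{j'}\tau=O(m)$, so $\tau=O(\epsilon T)$. If $\mu_{j'}>0$, then $p_{j'}(\mu)\le\ell_{j'}(n)$, and \eqref{levels} and \eqref{ray} give
$$
(1+w_{j'})\tau\le(1+v_{j'})T+O(m)\le(1+w_{j'})T .
$$
Thus $\tau\le T$ in both cases, and consequently
\begin{equation}\label{known}
p_j(\mu)\le(1+w_j)T+O(m)\le(1+v_j)T-\frac{\eta T}{d}+O(m)\le\ell_j(n').
\end{equation}

\subsection{The finale}

Let $X$ be the union of the segments that cross $\Omega$ in the direction $e_j$ and meet $F$. By \eqref{known}, these segments have length at most $2^{-p_j(\mu)}$. So each $y\in X$ is within $2^{-p_i(\mu)}$, in every coordinate $i\in\supp\mu$, of a single point failing $\mu$. By \eqref{stable}, $X\subset\Omega^*$. Lemma~\ref{tree}(ii) and \eqref{leb} now give
$$
\frac{|F|}{|D^{(n)}|}\ \le\ \frac{|X\cap D^{(n)}|}{|D^{(n)}|}\ \ll\ \frac{|X|}{|\Omega|}\ \ll\ 2^{-\alpha\psi/2}.
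$$
This completes the proof of Theorem~\ref{count}, and with it the proof of Theorem~\ref{main}. \proofend

\end{document}
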